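\documentclass[a4paper]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\conv{{\rm conv}}
\def\bangle#1{{\langle #1 \rangle}}

\title[Sharp Hodge number bounds for toric hypersurfaces]{Sharp Hodge number bounds for toric Calabi--Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d \ge 5$ we determine the largest Hodge numbers $h^{1,1}$ and $h^{d-2,1}$ of the Calabi--Yau hypersurfaces defined by $d$-dimensional reflexive polytopes, and we show that each maximum is reached by a single polytope. For fourfolds the maximum is $303148$.
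\end{abstract}

\maketitle

\section{Introduction}

A $d$-dimensional lattice polytope $\Delta$ with the origin in its interior is \emph{reflexive} if its dual $\Delta^*$ is again a lattice polytope. A general Laurent polynomial with Newton polytope $\Delta$ then defines a Calabi--Yau hypersurface of dimension $d-1$ in the toric variety of $\Delta$. We write $X_\Delta$ for a maximal projective crepant partial desingularization of this hypersurface in the sense of Batyrev~\cite{Ba}. For $d \ge 4$ the Hodge numbers $h^{1,1}$ and $h^{d-2,1}$ of $X_\Delta$ are its Picard number and its number of complex moduli. They are interchanged when $\Delta$ is replaced by $\Delta^*$.

How large can these numbers be? For $d=4$ the answer $491$ comes from the enumeration of all $473\,800\,776$ reflexive polytopes by Kreuzer and Skarke~\cite{KS2}. For $d=5$ no enumeration exists, and more than $10^{18}$ polytopes are expected. Sch\"oller and Skarke~\cite{SchSk} computed those that are given directly by one weight system and found $303148$ as the largest value among them, see also~\cite{Cl}. For $d=6$, Tian and Wang~\cite{TW} studied the conjecturally extremal examples. Sharp bounds valid in all dimensions are available for the volume of $\Delta$, by work of Nill~\cite{Ni}, Averkov, Kr\"umpelmann and Nill~\cite{AKN}, and Balletti, Kasprzyk and Nill~\cite{BKN}. They do not determine the largest Hodge numbers, nor the largest number of lattice points.

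Here we answer the question in all remaining dimensions, without any classification. Let $(s_1,s_2,\dots) = (2,3,7,43,1807,\dots)$ be the Sylvester sequence, given by $t_k := s_1\cdots s_{k-1}$ and $s_k := t_k+1$. With $\delta_i$ denoting the standard basis vectors, consider the reflexive simplex
$$
S_d \ := \ \conv(0,\, s_1\delta_1,\,\dots,\, s_{d-1}\delta_{d-1},\, 2t_d\,\delta_d) - (1,\dots,1)
$$
of Zaks, Perles and Wills~\cite{ZPW}. For $e \in \ZZ_{\ge 0}^{d-1}$ let $z(e)$ be the number of zero entries of $e$, and set
$$
a_d(e) \ := \ t_d\Bigl(1-\frac{e_1}{s_1}-\dots-\frac{e_{d-1}}{s_{d-1}}\Bigr),
\qquad
T_d \ := \ \{e \in \ZZ_{\ge 0}^{d-1};\ a_d(e)\ge 0\},
$$
$$
H_d \ := \sum_{e \in T_d,\ z(e)\ge 2} \bigl(2a_d(e)+1\bigr) \ + \ 2\,\#\{e \in T_d;\ z(e)=1\} \ - \ d .
$$

\begin{introthm}\label{thm:hodge}
Let $\Delta$ be a reflexive polytope of dimension $d \ge 5$. Then
$$
h^{d-2,1}(X_\Delta) \ \le \ H_d, \qquad h^{1,1}(X_\Delta) \ \le \ H_d .
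$$
The first bound is attained precisely for $\Delta \cong S_d$ and the second precisely for $\Delta \cong S_d^*$. The first two cases are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
$\dim X_\Delta$ & $4$ & $5$ \\ \hline
maximum & $303\,148$ & $247\,538\,602\,581$
\end{tabular}
\end{center}
\end{introthm}

The formula also gives $H_4 = 491$. Our second result concerns the number $L_d := \sum_{e \in T_d}(2a_d(e)+1)$ of lattice points of $S_d$. For instance, $L_4 = 680$ and $L_5 = 355\,785$.

\begin{introthm}\label{thm:points}
Let $Y$ be a toric Fano variety of dimension $d \ge 4$ with canonical singularities. Then $h^0(Y,-K_Y) \le L_d$, with equality precisely for the weighted projective space $\PP(2t_d/s_1,\dots,2t_d/s_{d-1},1,1)$. In particular, $S_d$ has more lattice points than any other reflexive polytope of dimension $d$.
\end{introthm}

The last assertion is the reflexive case of \cite[Conj.~1.7]{Ni}. That conjecture is stated for all lattice polytopes with one interior lattice point, and we do not treat the non-reflexive ones.

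Section~\ref{sec:refl} collects the facts on reflexive polytopes and simplices that we need. In Section~\ref{sec:comp} we bound $h^{d-2,1}(X_\Delta)$, including its non-polynomial part, in terms of a subpolytope of $\Delta^*$. Section~\ref{sec:simplices} maximizes the resulting expression over simplices by a convexity argument. In Section~\ref{sec:proof} we show that all other subpolytopes give smaller values and deduce both theorems.

\section{Reflexive polytopes}\label{sec:refl}

Let $M$ and $N$ be dual lattices of rank $d$. For a polytope $P$ we denote by $l(P)$ the number of its lattice points and by $l^*(P)$ the number of those in its relative interior. A \emph{ridge} is a face of codimension two, and lengths of segments are lattice lengths. We write $y^+ := \max(y,0)$. For $v \in N$ and $V \subseteq N_\RR$ we put
$$
x_v(m) \ := \ \bangle{m,v}+1, \qquad V^* \ := \ \{m \in M_\RR;\ \bangle{m,v} \ge -1 \text{ for all } v \in V\}.
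$$
Let $\Delta \subseteq M_\RR$ be reflexive. A vertex $q$ of $\Delta^*$ corresponds to the facet $F_q$ of $\Delta$ on which $x_q$ vanishes, and a ridge $\theta$ of $\Delta$ corresponds to an edge $\theta^*$ of $\Delta^*$. If $m$ is a lattice point in the relative interior of $\theta$ and $v \in \Delta^* \cap N$, then
\begin{equation}\label{eq:ridge}
\bangle{m,v} = -1 \ \text{ for } v \in \theta^*, \qquad \bangle{m,v} \ge 0 \ \text{ for } v \notin \theta^*.
\end{equation}

\begin{theorem}[{\cite[Thms.~4.3.7 and~4.4.2]{Ba}}]\label{thm:batyrev}
For a reflexive polytope $\Delta$ of dimension $d \ge 4$ set
$$
h(\Delta) \ := \ l(\Delta) - d - 1 - \sum_{F \text{ facet}} l^*(F) + \sum_{\theta \text{ ridge}} l^*(\theta)\, l^*(\theta^*).
$$
Then $h^{d-2,1}(X_\Delta) = h(\Delta)$ and $h^{1,1}(X_\Delta) = h(\Delta^*)$.
\end{theorem}

We first evaluate this formula for $S_d$. Put $\sigma_i := 2t_d/s_i$ for $1 \le i \le d-1$. The vertices $v_1,\dots,v_{d+1}$ of $S_d^*$ can be numbered such that the functions $x_i := x_{v_i}$ identify $M$ with the set of integral solutions of
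\begin{equation}\label{eq:sylv}
\sigma_1x_1+\dots+\sigma_{d-1}x_{d-1}+x_d+x_{d+1} \ = \ 2t_d ,
\end{equation}
and $S_d$ with the set of non-negative real solutions.

\begin{lemma}\label{lem:sylv}
Let $k \ge 1$ and $d \ge 4$.
\begin{enumerate}
\item[(i)] We have $a_k(e) \equiv e_i \bmod s_i$ for all $e \in \ZZ_{\ge 0}^{k-1}$ and all $i \le k-1$.
\item[(ii)] On $T_k$ the function $a_k$ takes each of the values $1,\dots,t_k$ at most once, and it vanishes exactly at the $k-1$ points $s_i\delta_i$.
\item[(iii)] We have $l(S_d) = L_d$ and $h(S_d) = H_d$. Moreover,
$$
\sum_{e \in T_d,\ z(e)\ge 2} \bigl(2a_d(e)+1\bigr) \ \ge \ B_d \ := \ \frac{t_d^2}{3\,(d-2)!}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from $t_k/s_i = t_i\,s_{i+1}\cdots s_{k-1} \equiv -1 \bmod s_i$. If $a_k(e) > 0$, then $e_i < s_i$ for all $i$, so $a_k(e)$ determines $e$. If $a_k(e)=0$, then $s_i$ divides $e_i$ for all $i$. This gives (ii).

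The lattice points of $S_d$ with $(x_1,\dots,x_{d-1}) = e$ are the $2a_d(e)+1$ non-negative solutions of $x_d+x_{d+1} = 2a_d(e)$. Hence $l(S_d) = L_d$. Apart from the origin, the points not interior to a facet are those with at least two vanishing coordinates. By (ii), over $e \in T_d$ there are two of them if $z(e)=1$ and none if $z(e)=0$. The sum over the ridges vanishes. Indeed, for $\{i,j\} \ne \{d,d+1\}$ the form $x_i-x_j$ takes the value $1$ on $M$, so $[v_i,v_j]$ has length one, and by (ii) the only lattice points of the ridge $x_d=x_{d+1}=0$ are its vertices. Thus $h(S_d)=H_d$. Finally, the face $x_1=x_2=0$ is a right-angled simplex in the coordinates $x_3,\dots,x_d$. Its euclidean volume is $B_d$, and it is covered by the unit cubes attached to its lattice points.
\end{proof}

\begin{definition}
A lattice polytope is \emph{canonical} if the origin is the only lattice point in its relative interior. The \emph{weights} of a canonical simplex with vertices $v_1,\dots,v_{k+1}$ are the numbers $\beta_i > 0$ with $\sum \beta_iv_i=0$ and $\sum\beta_i=1$. We always number the vertices such that $\beta_1 \ge \dots \ge \beta_{k+1}$.
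\end{definition}

Reflexive polytopes are canonical. So is any lattice subpolytope of a canonical polytope that has the origin in its relative interior. The proof of the next Lemma combines Averkov's product-sum inequalities~\cite{Av} with a classical estimate on unit fractions, see~\cite{IK,So}.

\begin{lemma}\label{lem:weights}
The weights of a $k$-dimensional canonical simplex $C$ satisfy
$$
\beta_{j+1}+\dots+\beta_{k+1} \ \ge \ 1/t_{j+1}, \qquad j=0,\dots,k.
$$
In particular $\beta_k \ge 1/(2t_k)$, and $\beta_{k-1} \ge 1/(3t_{k-1})$ if $k \ge 2$. On $C^*$ we have $x_{v_i} \le 1/\beta_i$.
\end{lemma}

\begin{proof}
Let $1 \le j \le k$ and $R := \beta_{j+1}+\dots+\beta_{k+1}$. We claim that $\beta_1\cdots\beta_j \le R$. For $y \in \RR^j$ write $\bar y := y_1+\dots+y_j$. The linear map $y \mapsto (y_i-\beta_i\bar y)_{i \le j}$ has determinant $R$. If the claim fails, Minkowski's theorem provides $0 \ne y \in \ZZ^j$ with $|y_i-\beta_i\bar y| < \beta_i$ for all $i \le j$, and we may assume $\bar y \le 0$. Put $y_i := 0$ for $i>j$. The non-zero lattice point $\sum y_iv_i$ then has the positive barycentric coordinates $y_i+\beta_i(1-\bar y)$, which is impossible.

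The assertion says that $E_j := \sum_{i \le j}(1/s_i-\beta_i)$ is non-negative. Suppose that $j$ is minimal with $E_j<0$. Summation by parts gives
$$
\sum_{i \le j} \log\frac{1}{s_i\beta_i} \ \le \ \sum_{i \le j}\frac{1/s_i-\beta_i}{\beta_i} \ = \ \frac{E_j}{\beta_j}-\sum_{i<j}\Bigl(\frac{1}{\beta_{i+1}}-\frac{1}{\beta_i}\Bigr)E_i \ < \ 0 .
$$
Thus $\beta_1\cdots\beta_j > 1/t_{j+1} > R$, contradicting the claim. The last statement follows from $\sum\beta_ix_{v_i}=1$.
\end{proof}

\section{Passing to a subpolytope}\label{sec:comp}

In this section $\Delta \subseteq M_\RR$ is reflexive of dimension $d \ge 4$, and $V \subseteq \Delta^*\cap N$ is a set whose convex hull has the origin in its interior. Then $V^*$ is a rational polytope containing $\Delta$. Our aim is Proposition~\ref{prop:comp}, which bounds $h(\Delta)$ by a count of lattice points of $V^*$.

Let $\Theta$ be the set of ridges $\theta$ of $\Delta$ with $l^*(\theta)>0$. Every non-zero $m \in M$ is negative on some element of $V$. By~\eqref{eq:ridge}, the set $\theta^*\cap V$ is therefore non-empty for all $\theta \in \Theta$.

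\begin{definition}
For $\theta \in \Theta$ let $\ell_V(\theta) \ge 0$ be the length of $\conv(\theta^*\cap V)$. A \emph{root} of $V$ is a lattice point $m \in V^*$ with $x_v(m)=0$ for exactly one $v \in V$. The number of roots is denoted by $R(V)$.
\end{definition}

\begin{proposition}\label{prop:comp}
We have
$$
h(\Delta) \ \le \ l(V^*) - R(V) - d - 1 + \sum_{\theta\in\Theta} (\ell_V(\theta)-1)^+\, l^*(\theta).
$$
In particular, $h(\Delta)+d < 2\,l(V^*)$ holds if $\ell_V(\theta) \le 2$ for all $\theta \in \Theta$.
\end{proposition}

The proof needs three Lemmas. For a $d$-dimensional lattice polytope $P$ define
$$
\lambda(P) \ := \ l^*(2P)-(d+1)\,l^*(P)-\sum_{F \text{ facet of } P} l^*(F).
$$
Consider a subdivision of $P$ into lattice polytopes and a $(d-2)$-dimensional cell $\theta \subseteq \partial P$. Let $n(\theta)$ be the number of $(d-1)$-dimensional cells that contain $\theta$ and do not lie in $\partial P$. Set $c(\theta):=0$ if $\theta$ lies in a ridge of $P$ and $c(\theta):=1$ otherwise. The following is a consequence of results of Katz and Stapledon~\cite{KaSt}.

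\begin{lemma}\label{lem:subdiv}
Let $\Gamma$ run through the $d$-dimensional cells of the subdivision and $\theta$ through the $(d-2)$-dimensional cells in $\partial P$. Then
$$
\lambda(P) \ \ge \ \sum_\Gamma \lambda(\Gamma) + \sum_\theta \bigl(n(\theta)-c(\theta)\bigr)\, l^*(\theta),
$$
and every summand on the right is non-negative.
\end{lemma}

\begin{proof}
All facts that we quote can be found in \cite[Sect.~2]{BoKrNi}. For a face $G$ of $P$, possibly empty, let $g_G(u)$ be the toric $g$-polynomial of the dual of the interval $[G,P]$ in the face lattice. Then $g_P=1$, and for $G \ne P$ the polynomial $g_G$ has constant term one and degree less than $(d-\dim G)/2$. The local $h^*$-polynomial of $P$ and the relative local $h$-polynomial of a cell $C$ are
$$
\mathcal L_P \ = \ \sum_{G} (-1)^{d-\dim G}\, h^*_G\, g_G,
\qquad
\mathcal H_C \ = \ \sum_{G \supseteq C} (-1)^{d-\dim G}\, h_{C,G}\, g_G .
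$$
Here $h^*_G$ is the Ehrhart $h^*$-polynomial of $G$, and $h_{C,G}$ is the $h$-polynomial of the link of $C$ in the induced subdivision of $G$. For a lattice polytope $C$ of dimension $k \ge 1$, the polynomial $\mathcal L_C$ has non-negative coefficients~\cite{Ka}, it starts with the term $l^*(C)u$, and its coefficients at $u^i$ and $u^{k+1-i}$ agree. It equals $0$ for a point and $1$ for the empty set. By \cite[Lemma~7.12(4) and Thm.~6.1]{KaSt} we have
\begin{equation}\label{eq:ks}
\mathcal L_P \ = \ \sum_{C} \mathcal L_C\,\mathcal H_C ,
\end{equation}
summed over all cells, and every $\mathcal H_C$ has non-negative coefficients.

For degree reasons, only $P$ and its facets contribute to the coefficient of $\mathcal L_P$ at $u^{d-1}$. By Ehrhart reciprocity this coefficient is $\lambda(P)$. Hence $\lambda(P)$ is also the coefficient at $u^2$. The same applies to each $\Gamma$, and $\mathcal H_\Gamma=1$. The link of $\theta$ is a path with $n=n(\theta)$ inner vertices, so $h_{\theta,P}=1+nu$. If $c(\theta)=1$, then $\mathcal H_\theta = (1+nu)-(1+u)$. If $c(\theta)=0$, then $\mathcal H_\theta=(1+nu)-1-1+1$. Now compare the coefficients at $u^2$ in~\eqref{eq:ks}.
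\end{proof}

Our subdivisions are obtained by \emph{placing} points, see \cite[Sect.~4.3]{DRS}. Given a subdivided $d$-dimensional polytope and a point $p$ outside of it, one keeps all cells and adds the pyramids with apex $p$ over the boundary cells visible from $p$. Points that already lie in the polytope are skipped.

\begin{lemma}\label{lem:roots}
The polytope $P := \conv(V^*\cap M)$ satisfies $\lambda(P) \le l(V^*)-R(V)-d-1$.
\end{lemma}

\begin{proof}
As $\Delta \subseteq P \subseteq V^*$, the origin is the only interior lattice point of $P$. An interior lattice point $m$ of $2P$ satisfies $\bangle{m,v}>-2$ for all $v \in V$, so $l^*(2P) \le l(V^*)$. It remains to see that every root $m$ is interior to a facet of $P$. Let $v \in V$ be the element with $x_v(m)=0$. The affine map $\mu \mapsto \mu+x_v(\mu)\,m$ projects $M_\RR$ onto the hyperplane $x_v=0$. It maps $V^*\cap M$ into itself, because $m$ is non-negative on $V\setminus\{v\}$. So it maps $P$ into $P\cap\{x_v=0\}$, and it sends the interior point $0$ to $m$.
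\end{proof}

For $\theta\in\Theta$ and an end point $q$ of $\theta^*$, let $j(\theta,q)$ be the distance from $q$ to the nearest point of $\theta^*\cap V$.

\begin{lemma}\label{lem:pyramid}
Let $q$ be a vertex of $\Delta^*$.
\begin{enumerate}
\item[(i)] There is at most one $\theta\in\Theta$ with $q \in \theta^*$ and $j(\theta,q)\ge 2$.
\item[(ii)] If $j:=j(\theta,q)\ge 1$, then there is a lattice point $p \in V^*$ with $x_q(p)<0$ and $x_{q'}(p)\ge 0$ for all other vertices $q'$ of $\Delta^*$, such that
$$
\lambda(\conv(F_q,p)) \ \ge \ (j-1)\,l^*(\theta).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\theta_1\ne\theta_2$ are as in (i). Choose lattice points $m_1,m_2$ in their relative interiors and let $\varepsilon$ be the primitive vector pointing from $q$ along $\theta_1^*$. Since $q+\varepsilon\notin\theta_2^*$, we have $\bangle{m_2,\varepsilon}\ge 1$. Any $v \in \theta_1^*\cap V$ equals $q+i\varepsilon$ with $i \ge 2$, so $\bangle{m_1+m_2,v}\ge 0$. The same holds for $v \in\theta_2^*\cap V$ by symmetry, and for the remaining $v \in V$ by~\eqref{eq:ridge}. This forces $m_1+m_2=0$, although $\bangle{m_1+m_2,q}=-2$.

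For (ii), choose a lattice point $m$ in the relative interior of $\theta$ and a vertex $\mu$ of $F_q$ outside $\theta$. Set $p:=\mu+jm$. Then $x_q(p)=-j$. Let $v$ be an element of $V$ or a vertex of $\Delta^*$ other than $q$. If $v\notin\theta^*$, then $x_v(p)\ge x_v(\mu)\ge 0$. Otherwise $v=q+i\varepsilon$, where $i \ge j$ and $\varepsilon$ is the primitive direction of $\theta^*$. As $\mu\notin\theta$, we have $\bangle{\mu,\varepsilon}\ge 1$ and hence $x_v(p)=i\bangle{\mu,\varepsilon}-j\ge 0$.

Subdivide $\conv(F_q,p)$ by starting with the $d$-dimensional polytope $\conv(\theta,\mu,\mu+m)$ and placing first $\mu+2m,\dots,\mu+jm$ and then the vertices of $F_q$. The polytopes $\conv(\theta,\mu+im)$ with $1\le i\le j-1$ are cells that do not lie in the boundary, and $\theta$ is a ridge of the pyramid. So Lemma~\ref{lem:subdiv} gives the inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
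For each pair $(\theta,q)$ with $j(\theta,q)\ge 2$ choose a point $p_q$ as in Lemma~\ref{lem:pyramid}~(ii). By part (i), no vertex $q$ occurs twice. We subdivide $P=\conv(V^*\cap M)$ by starting with the single cell $\Delta$ and placing first the points $p_q$ and then the vertices of $P$. All points placed before $p_q$ satisfy $x_q\ge 0$. Hence $F_q$ is visible from $p_q$ when $p_q$ is placed, and $\conv(F_q,p_q)$ becomes a cell.

Let $\theta\in\Theta$ with $\theta^*=[q,q']$, and write $j,j'$ for $j(\theta,q),j(\theta,q')$. Then
$$
j+j'+\ell_V(\theta) \ = \ l^*(\theta^*)+1 .
$$
The cell $\theta$ lies in $\partial P$ because $\theta^*$ meets $V$. If $\ell_V(\theta)\ge 1$, it lies in two distinct supporting hyperplanes of $P$, and so $c(\theta)=0$. If $j\ge 1$, then $x_q$ changes sign on $P$ by Lemma~\ref{lem:pyramid}~(ii), so $F_q$ is counted by $n(\theta)$. The same holds for $q'$. In Lemma~\ref{lem:subdiv}, the cell $\theta$ and the pyramids chosen for it therefore contribute at least $l^*(\theta)$ times
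$$
(j-1)^+ + (j'-1)^+ + n(\theta)-c(\theta) \ \ge \ j+j'-c(\theta) \ \ge \ l^*(\theta^*)-(\ell_V(\theta)-1)^+ .
$$
The cell $\Delta$ contributes $\lambda(\Delta)$. Since $l^*(2\Delta)=l(\Delta)$ for reflexive $\Delta$, we obtain
$$
\lambda(P) \ \ge \ h(\Delta)-\sum_{\theta\in\Theta}(\ell_V(\theta)-1)^+\,l^*(\theta).
$$
Lemma~\ref{lem:roots} yields the first assertion. The second one follows from $\sum_\theta l^*(\theta)\le l(V^*)$.
\end{proof}

\section{Sharp bounds for simplices}\label{sec:simplices}

We now bound the right hand side of Proposition~\ref{prop:comp} when $V$ is the vertex set of a simplex. Set $\Lambda_1:=3$, $\Lambda_2:=10$, $\Lambda_3:=39$ and $\Lambda_d:=L_d$ for $d\ge 4$.

\begin{proposition}\label{prop:simplex}
Let $Q\subseteq N_\RR$ be a canonical simplex of dimension $d \ge 1$ with vertex set $V=\{v_1,\dots,v_{d+1}\}$, and write $x_i:=x_{v_i}$. Let $b(Q)$ be the number of lattice points of $Q^*$ at which $x_d$ and $x_{d+1}$ vanish, but no other $x_i$.
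\begin{enumerate}
\item[(i)] We have $l(Q^*)\le\Lambda_d$. For $d\ge 4$ equality implies $Q^*\cong S_d$.
\item[(ii)] For $d\ge 5$ we have $l(Q^*)-R(V)+b(Q)-d-1\le H_d$, and equality implies $Q^*\cong S_d$.
\end{enumerate}
\end{proposition}

The volume bounds in \cite{Ni,AKN} are obtained by minimizing a product of weights, following Izhboldin and Kurliandchik~\cite{IK}. A number of lattice points depends discontinuously on the weights. We bound it by a convex symmetric function that is exact for $S_d$. The candidates $w^{(k)}$ for the extremum below are those of the volume problem.

For $w\in\RR^{d-1}$ put $D(w):=w_1+\dots+w_{d-1}+2$ and $w_d:=1$. Let $\Omega\subseteq\RR^{d-1}$ be the set of all $w$ such that for $j=1,\dots,d-1$ we have
\begin{enumerate}
\item[(W1)] $w_j\ge w_{j+1}$,
\item[(W2)] $w_{j+1}+\dots+w_{d-1}+2\ \ge\ D(w)/t_{j+1}$.
\end{enumerate}
On $\Omega$ we have $D(w)\le 2t_d$ and $1\le w_j\le D(w)/2\le t_d$, so $\Omega$ is a polytope. For $e\in\ZZ_{\ge 0}^{d-1}$ and $\nu\in\{0,2\}$ define
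$$
\omega_w(e) \ := \ 2+\sum_{j=1}^{d-1}w_j(1-e_j),
\qquad
\Phi_\nu(w) \ := \sum_{e\in\ZZ_{\ge 0}^{d-1},\ z(e)\ge\nu}\bigl(1+\omega_w(e)\bigr)^+ .
$$
The functions $\Phi_0\ge\Phi_2$ are finite and convex on $\RR_{>0}^{d-1}$, and invariant under permutations of the coordinates. In particular, they do not increase when a block of coordinates is replaced by its average. For $1\le k\le d$ and $r:=d-k+2$ set
$$
w^{(k)} \ := \ \Bigl(\frac{rt_k}{s_1},\dots,\frac{rt_k}{s_{k-1}},1,\dots,1\Bigr),
\qquad
N_{d,k} \ := \ \Phi_0(w^{(k)}) \ = \ \sum_{e\in T_k}\binom{r\,a_k(e)+r-1}{r-1}.
$$
Both expressions for $N_{d,k}$ count the monomials of degree $rt_k$ in variables of degrees $(w^{(k)},1,1)$. Note that $w^{(d)}=\sigma:=(\sigma_1,\dots,\sigma_{d-1})$ and $\omega_\sigma=2a_d$. Hence $\Phi_0(\sigma)=L_d$, and $\Phi_2(\sigma)\ge B_d$ for $d \ge 4$ by Lemma~\ref{lem:sylv}.

\begin{lemma}\label{lem:vertices}
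Every vertex of $\Omega$ arises from some $w^{(k)}$ by averaging over blocks of consecutive coordinates.
\end{lemma}

\begin{proof}
Assume that (W2) is an equality for the index $j$. Subtracting it from (W2) for $j-1$, which is trivially true if $j=1$, gives $w_j\ge D(w)/s_j\ge D(w)/t_{j+1}>w_{j+1}$. So for each $j$ at most one of (W1) and (W2) is an equality, and at a vertex exactly one is. For a vertex $w$, let $J$ consist of $0$ and all indices with equality in (W2), and let $k-1:=\max J$. Then $w_k=\dots=w_{d-1}=1$ and $D(w)=(d-k+2)t_k$. On each block between two consecutive elements of $J$, the vector $w$ is constant and has the same sum as $w^{(k)}$.
\end{proof}

\begin{lemma}\label{lem:numerics}
Let $d\ge 5$ and $1\le k\le d-1$. Then $B_d\ge 100\,t_d$, and the following hold:
\begin{enumerate}
\item[(i)] $N_{d,k}\le\frac34B_d$,
\item[(ii)] $2\Lambda_k(3t_k+1)^{d-k}<B_d$,
\item[(iii)] $t_k\bigl((d-k+2)t_k\bigr)^{d-k}\le 3t_d$.
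\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $t_5=1806$, induction gives $t_d\ge 75\,(d-1)!$ for $d\ge 5$. This implies $B_d\ge 100\,t_d$. By Lemma~\ref{lem:sylv}~(ii) we have $\#T_k\le 2s_k$ and $L_k\le s_k^2+k$, so $\Lambda_k\le 3s_k^2$ for all $k$. Each binomial coefficient in $N_{d,k}$ is at most $(rs_k)^{r-1}/(r-1)!\le(3s_k)^{r-1}$. Hence the left hand sides of (i) and (ii) are at most
$$
A_{d,k} \ := \ \tfrac23\,(3s_k)^{d-k+2}.
$$
Let $d\ge 6$. Then $A_{d,k}\le A_{d,k+1}$ for $k\le d-2$. For $k=1$ this follows from $6^7\le 9^6$, and for $k\ge 2$ from $(3s_k)^4\le(3s_{k+1})^3$. So $A_{d,k}\le 18s_{d-1}^3$. On the other hand, $t_{d-1}\ge 75\,(d-2)!$ gives $B_d\ge 25\,t_{d-1}s_{d-1}^2\ge 24s_{d-1}^3$. This proves (i) and (ii) for $d \ge 6$.

For $d=5$ we have $B_5=181202$ and $\frac34B_5>135901$. For $k=1,2,3$ the values of $A_{5,k}$ are $31104$, $39366$ and $129654$. For $k=4$ we have
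$$
N_{5,4} \ \le \ 3+\sum_{a=1}^{42}\binom{3a+2}{2} \ = \ 119241,
\qquad
2\Lambda_4(3t_4+1) \ = \ 2\cdot680\cdot127 \ = \ 172720 .
$$

We prove (iii) by induction on $d$. For $d=5$ the left hand sides are $1296$, $2000$, $3456$ and $5292$, while $3t_5=5418$. When $d$ grows by one and $k\le d-1$ is fixed, the right hand side is multiplied by $s_d$ and the left hand side by at most $3(d+2)t_{d-1}\le s_d$. The new case $k=d$ reads $3t_d^2\le 3t_{d+1}$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $w\ne\sigma$ be a vertex of $\Omega$. For $d=4$ we have $\Phi_0(w)<\Phi_0(\sigma)$. For $d\ge 5$ and $\nu\in\{0,2\}$ we have $\Phi_\nu(w)\le\Phi_\nu(\sigma)-3.3\,t_d$.
\end{lemma}

\begin{proof}
If $w$ arises from $w^{(k)}$ with $k\le d-1$, then $\Phi_\nu(w)\le N_{d,k}$. For $d\ge 5$ Lemma~\ref{lem:numerics} applies. For $d=4$ the numbers $N_{4,1},\dots,N_{4,4}$ are $126$, $201$, $376$ and $680$.

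Otherwise $w$ arises from $\sigma$, and some block contains two indices $i$ and $i+1$. Then $\Phi_\nu(w)\le\Phi_\nu(\sigma')$, where $\sigma'$ is obtained from $\sigma$ by averaging these two coordinates only. Let $e'$ denote the vector $e$ with the entries $i$ and $i+1$ swapped. With $x:=1+2a_d(e)$ and $y:=1+2a_d(e')$, the pair $\{e,e'\}$ contributes $x^++y^+-(x+y)^+$ to $\Phi_\nu(\sigma)-\Phi_\nu(\sigma')$. This contribution is non-negative, and it is at least
$$
\min(x,-y) \ \ge \ 2t_d\,g(e)-1, \qquad \text{where } \ g(e) \ := \ \min\bigl(a_d(e),-a_d(e')\bigr)/t_d .
$$
For $d=4$ we get a positive contribution from $e=(0,2,1)$ if $i=1$ and from $e=(0,0,4)$ if $i=2$. For $d\ge 5$ we use the following vectors, filled up with zeros.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
$i$ & $e$ & range of $c$ & $g(e)$ & $\sum_c g(e)$\\ \hline
$1$ & $(0,2,0,c)$ & $1,\dots,14$ & $\min(\frac13-\frac c{43},\frac c{43})$ & $\frac73-\frac{49}{43}$\\
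$1$ & $(0,1,0,c)$ & $22,\dots,28$ & $\min(\frac23-\frac c{43},\frac c{43}-\frac12)$ & $\frac{13}{43}$\\
$1$ & $(0,2,c,0)$ & $1,2$ & $\min(\frac13-\frac c7,\frac c7)$ & $\frac4{21}$\\ \hline
$2$ & $(0,0,4,c)$ & $0,\dots,4$ & $\ge\frac13$ & $\ge\frac53$\\ \hline
$\ge3$ & $c\,\delta_{i+1}$ & $2s_i,\dots,2s_i+3$ & $\ge\frac12$ & $\ge2$
\end{tabular}
\end{center}
All of them satisfy $z(e)\ge 2$. For each $i$ they represent at most $23$ distinct pairs, and the values $g(e)$ add up to at least $5/3$. Hence $\Phi_\nu(\sigma)-\Phi_\nu(\sigma')\ge\frac{10}{3}t_d-23\ge 3.3\,t_d$.
\end{proof}

The bound for the Hodge number involves two more terms, which are not convex. With $e$ running through $\ZZ_{\ge 0}^{d-1}$, they are
$$
n_1(w) := \#\{e;\ z(e)=1,\ \omega_w(e)\ge 0\},
\qquad
n_0(w) := \#\{e;\ z(e)=0,\ \omega_w(e)=0\}.
$$

\begin{lemma}\label{lem:max}
Let $d\ge 5$ and $w\in\Omega$. Then $\Phi_2(w)+2n_1(w)+2n_0(w)\le H_d+d$, with equality only for $w=\sigma$.
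\end{lemma}

\begin{proof}
Write $t:=t_d$. By definition, $H_d+d=\Phi_2(\sigma)+2n_1(\sigma)$. We begin with bounds that hold on all of $\Omega$. A vector counted by $n_0(w)$ satisfies $\sum w_j(e_j-1)=2$. Hence $n_0(w)<d^2$, and $n_0(w)=0$ if $w_{d-1}>2$. The set
$$
\bigl\{w\in\RR_{>0}^{d-1};\ D(w)\le(3t\,w_1\cdots w_{d-1})^{1/(d-1)}\bigr\}
$$
is convex and symmetric. It contains $\sigma$, and by Lemma~\ref{lem:numerics}~(iii) all other $w^{(k)}$. So it contains $\Omega$. For a vector $e$ counted by $n_1(w)$ with $e_i=0$, the unit cube $\prod_{j\ne i}[e_j-1,e_j]$ lies in the simplex given by $y\ge 0$ and $\sum_{j\ne i}w_jy_j\le D(w)$. Comparing volumes gives
$$
n_1(w) \ \le \ \sum_{i=1}^{d-1}\frac{w_i\,D(w)^{d-2}}{(d-2)!\,w_1\cdots w_{d-1}} \ \le \ \frac{3t}{(d-2)!} \ \le \ \frac t2 .
$$
Now write $w=(1-\tau)\sigma+\tau w'$, where $0\le\tau\le1$ and $w'$ is a convex combination of vertices of $\Omega$ other than $\sigma$. By Lemma~\ref{lem:gap} we have $\Phi_2(w)\le\Phi_2(\sigma)-3.3\,\tau t$.

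\medskip\noindent\emph{Case 1.} Let $\tau\ge 1/3$. Then $\Phi_2(w)\le\Phi_2(\sigma)-1.1\,t$, whereas $2n_1(w)+2n_0(w)\le t+2d^2<1.1\,t$. So the inequality holds strictly.

\medskip\noindent\emph{Case 2.} Let $\tau<1/3$. Then $w_{d-1}\ge\frac23\sigma_{d-1}>2$, and so $n_0(w)=0$. Consider a vector $e$ counted by $n_1(w)$ but not by $n_1(\sigma)$. Then $\kappa:=-a_d(e)$ is a positive integer. As $e$ has only one zero entry, $\omega_{w'}(e)\le t+2$. Thus $0\le\omega_w(e)\le-2(1-\tau)\kappa+\tau(t+2)$, which gives
$$
\kappa \ \le \ \tfrac34\,\tau(t+2) \ < \ t/3 .
$$
Each value of $\kappa$ belongs to at most two such vectors. Indeed, by Lemma~\ref{lem:sylv}~(i) it determines the vector $f$ of the least non-negative residues of $e_j$ modulo $s_j$. Since $\sum e_j/s_j=1+\kappa/t$, the sum $\sum f_j/s_j$ equals $1+\kappa/t$ or $\kappa/t$. In the first case $e=f$. In the second case $e=f+s_i\delta_i$ for some $i$, and $f_1=f_2=0$ because $\kappa/t<1/3$. Then $z(e)=1$ forces $i\in\{1,2\}$. We conclude
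$$
2n_1(w)-2n_1(\sigma) \ \le \ 3\tau(t+2) \ \le \ 3.3\,\tau t ,
$$
and the last inequality is strict unless $\tau=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simplex}]
Set $D:=2/(\beta_d+\beta_{d+1})$ and $w:=(D\beta_1,\dots,D\beta_{d-1})$. Then $D(w)=D$, and $w\in\Omega$ by Lemma~\ref{lem:weights}. We sort the lattice points of $Q^*$ by the vector $e=(x_1,\dots,x_{d-1})$. The points over $e$ satisfy
$$
D\beta_d\,x_d+D\beta_{d+1}\,x_{d+1} \ = \ \omega_w(e).
$$
They are determined by $x_d$, and $D\beta_d\ge 1$. So there are at most $(1+\omega_w(e))^+$ of them. With Lemma~\ref{lem:vertices} we get $l(Q^*)\le\Phi_0(w)\le\max_kN_{d,k}$. For $d=1,2,3$ the lists of the $N_{d,k}$ are $(3)$, $(10,9)$ and $(35,39,39)$. For $d\ge 4$ Lemma~\ref{lem:gap} gives $\Phi_0(w)\le L_d$, with equality only for $w=\sigma$.

The origin is the only lattice point of $Q^*$ at which no $x_i$ vanishes. Hence $l(Q^*)-R(V)-1$ counts the points at which at least two $x_i$ vanish. At most $\Phi_2(w)$ of them have $z(e)\ge 2$ and at most $2n_1(w)$ have $z(e)=1$. The number of those with $z(e)=0$ is $b(Q)\le n_0(w)$. So the inequality in (ii) follows from Lemma~\ref{lem:max}.

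In both equality cases we have $w=\sigma$, and over each of the vectors $e=0,\delta_1,\dots,\delta_{d-1}$ there are exactly $1+\omega_\sigma(e)$ lattice points. For $e=0$ this forces $D\beta_d=D\beta_{d+1}=1$. Thus $(x_1,\dots,x_{d+1})$ embeds $M$ into the affine lattice of integral solutions of~\eqref{eq:sylv}. The points over $0,\delta_1,\dots,\delta_{d-1}$ generate this lattice, and so $Q^*\cong S_d$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Toric Fano varieties $Y$ with canonical singularities correspond to full-dimensional canonical polytopes $Q\subseteq N_\RR$, and $h^0(Y,-K_Y)=l(Q^*)$. In view of Theorem~\ref{thm:batyrev} and Lemma~\ref{lem:sylv}~(iii), Theorems~\ref{thm:hodge} and~\ref{thm:points} therefore take the following form.

\begin{theorem}\label{thm:main}
The following hold:
\begin{enumerate}
\item[(i)] A canonical polytope $Q$ of dimension $d\ge 4$ satisfies $l(Q^*)\le L_d$, with equality only if $Q^*\cong S_d$.
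\item[(ii)] A reflexive polytope $\Delta$ of dimension $d\ge 5$ satisfies $h(\Delta)\le H_d$, with equality only if $\Delta\cong S_d$.
\end{enumerate}
\end{theorem}

We call a $d$-dimensional canonical polytope \emph{minimal} if no proper lattice subpolytope has the origin in its interior. The reduction to minimal polytopes and their decomposition into simplices are also used in \cite{KS1,BKN}.

\begin{lemma}\label{lem:fibres}
Let $Q\subseteq N_\RR$ be a $d$-dimensional canonical polytope and $C\subseteq Q$ a canonical simplex of dimension $k \ge 1$. Assume that there are $d-k$ lattice points $v\in Q$ that span $N_\RR$ together with $C$ and satisfy $x_v\le n$ on $Q^*$. Then $l(Q^*)\le\Lambda_k(n+1)^{d-k}$.
\end{lemma}

\begin{proof}
A lattice point of $Q^*$ is determined by the values of these $x_v$ and by its restriction to the linear span of $C$. By Proposition~\ref{prop:simplex}~(i) there are at most $\Lambda_k$ possible restrictions.
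\end{proof}

\begin{lemma}\label{lem:minimal}
Let $Q$ be a minimal canonical polytope of dimension $d\ge 4$.
\begin{enumerate}
\item[(i)] If $Q$ is not a simplex, then $l(Q^*)\le\Lambda_k(2t_k+1)^{d-k}$ for some $1\le k\le d-1$.
\item[(ii)] Every edge of $Q$ has length at most two.
\item[(iii)] If $Q$ is a simplex and has an edge of length two other than $[v_d,v_{d+1}]$, then $l(Q^*)\le\Lambda_{d-1}(3t_{d-1}+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a relation $\sum\alpha_vv=0$ among the vertices of $Q$ with all $\alpha_v>0$. It is a sum of non-negative relations with minimal support. So every vertex belongs to a canonical simplex spanned by vertices of $Q$. Let $C$ be such a simplex of maximal dimension $k$. In the situation of (i) we have $k\le d-1$ by minimality. By Lemma~\ref{lem:weights}, in each of these simplices all vertices $v$ except possibly one satisfy $x_v\le 2t_k$ on $Q^*$. The vertices with this property therefore span $N_\RR$, and Lemma~\ref{lem:fibres} gives (i).

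Let $[v,v']$ be an edge of length at least two, and put $u:=(\alpha_vv+\alpha_{v'}v')/(\alpha_v+\alpha_{v'})$. If $u$ were in the relative interior of a proper lattice subsegment, we could replace $v,v'$ by the end points of that subsegment and keep the origin in the interior. Hence the edge has length two and $\alpha_v=\alpha_{v'}$. This proves (ii).

In (iii) let $[v_i,v_j]$ be the edge, with $i\le d-1$. Its midpoint $u$ and the other vertices span a canonical simplex of dimension $d-1$, whose linear span does not contain $v_i$. Since $\beta_i\ge 1/(3t_{d-1})$, Lemma~\ref{lem:fibres} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), choose a minimal canonical polytope $Q_0\subseteq Q$. Then $Q^*\subseteq Q_0^*$. If $Q_0$ is not a simplex, then $l(Q_0^*)<L_d$ by Lemma~\ref{lem:minimal}~(i). Indeed, for $d=4$ the bounds are $81$, $250$ and $507$, and for $d\ge 5$ Lemma~\ref{lem:numerics}~(ii) applies. If $Q_0$ is a simplex, we use Proposition~\ref{prop:simplex}~(i). In case of equality $Q_0^*\cong S_d$ is a lattice polytope all of whose lattice points lie in $Q^*$, so $Q^*=Q_0^*$.

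For (ii), choose a minimal canonical polytope $Q\subseteq\Delta^*$ with vertex set $V$. For $\theta\in\Theta$ the set $\theta^*\cap Q$ is a vertex or an edge of $Q$, so $\ell_V(\theta)\le 2$. In the situations of Lemma~\ref{lem:minimal}~(i) and (iii), Proposition~\ref{prop:comp} and Lemma~\ref{lem:numerics}~(ii) yield
$$
h(\Delta)+d \ < \ 2\,l(Q^*) \ < \ B_d \ \le \ H_d+d .
$$
Otherwise $Q$ is a simplex, and $\ell_V(\theta)=2$ is possible only if $\theta^*\cap Q=[v_d,v_{d+1}]$. By~\eqref{eq:ridge}, the sum in Proposition~\ref{prop:comp} is then at most $b(Q)$. So $h(\Delta)\le H_d$ follows from Proposition~\ref{prop:simplex}~(ii).

Now assume $h(\Delta)=H_d$. By the above we may identify $Q^*$ with $S_d$ and use the coordinates~\eqref{eq:sylv}. We suppose $\Delta^*\ne Q$ and derive a contradiction in three steps.

\medskip\noindent\emph{Step 1.} For $i\le d-1$ let $\mu_i$ be the vertex of $S_d$ with $x_i=s_i$. Every other lattice point of $S_d$ has $x_i<s_i$, and hence $2x_i\le x_d+x_{d+1}$ by Lemma~\ref{lem:sylv}~(i). The non-zero linear form $x_d+x_{d+1}-2x_i$ is negative at some vertex of $\Delta$. Thus $\mu_i\in\Delta$.

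Choose a lattice point $q\in\Delta^*\setminus Q$ for which $\conv(Q,q)$ is minimal under inclusion. Then $q$ is the only lattice point of this polytope outside $Q$. Write $q=\sum\gamma_iv_i$ with $\sum\gamma_i=1$, so that $x_q=\sum\gamma_ix_i$. Evaluating at $\mu_i$ gives $\gamma_i\ge 0$ for $i\le d-1$. After swapping $v_d$ and $v_{d+1}$ if necessary, we have $\gamma_d<0$ and $\gamma_d\le\gamma_{d+1}$. As $x_q$ is integral on $M$, the difference $\gamma_{d+1}-\gamma_d$ is an integer.

\medskip\noindent\emph{Step 2.} Put $W:=V\cup\{q\}$ and let $\theta\in\Theta$. The face $\theta^*\cap Q$ of $Q$ is not $[v_d,v_{d+1}]$, because the only lattice points of $S_d$ with $x_d=x_{d+1}=0$ are the vertices $\mu_i$. All other edges of $Q$ have length one. By the choice of $q$ we get $\ell_W(\theta)\le 2$, and equality requires $q=2v_j-v_i$ with $\{i,j\}\ne\{d,d+1\}$. By Step~1, this means
\begin{equation}\label{eq:special}
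q \ = \ 2v_j-v_d \quad\text{for some } j\le d-1 .
\end{equation}
Proposition~\ref{prop:comp} gives $2\,l(W^*)>H_d+d\ge B_d$. Apply Lemma~\ref{lem:fibres} to $\conv(W)$, the point $v_d$ and the canonical simplex with vertices $v_1,\dots,v_{d-1}$ and $(v_d+v_{d+1})/2$. By Lemma~\ref{lem:numerics}~(ii), the function $x_d$ takes a value greater than $3t_{d-1}$ on $W^*$.

\medskip\noindent\emph{Step 3.} Set $\sigma_d:=\sigma_{d+1}:=1$ and $\rho:=\max_i\gamma_i/\sigma_i>0$. In the relation
$$
q+\sum_{i=1}^{d+1}(\rho\sigma_i-\gamma_i)\,v_i \ = \ 0
$$
all coefficients are non-negative, at least one vanishes, and their sum is $2t_d\rho$. Its support is thus the vertex set of a canonical simplex $C$, and $v_d$ is one of the vertices. By Step~2 and Lemma~\ref{lem:weights}, the weight $\beta=(\rho-\gamma_d)/(2t_d\rho)$ of $v_d$ in $C$ satisfies
\begin{equation}\label{eq:beta}
\frac1{2t_d} \ < \ \beta \ < \ \frac1{3t_{d-1}} .
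\end{equation}

Suppose $\dim C\le d-1$. By Lemma~\ref{lem:weights}, all other vertices of $C$ have larger weight than $v_d$. However, if $\rho>\gamma_{d+1}$, then $v_{d+1}$ is a vertex of $C$ with coefficient $\rho-\gamma_{d+1}\le\rho-\gamma_d$. If $\rho=\gamma_{d+1}$, then $\rho-\gamma_d$ is a positive integer, hence at least the coefficient of $q$.

So $\dim C=d$. By Lemma~\ref{lem:weights}, at most one vertex of $C$ has smaller weight than $v_d$. This excludes~\eqref{eq:special}, for which $q$, $v_{d+1}$ and $v_d$ would have the coefficients $1$, $\rho$ and $1+\rho$. Therefore $\ell_W(\theta)\le 1$ for all $\theta\in\Theta$. Applying Proposition~\ref{prop:comp} to the vertex set of $C$, we find that $C$ attains equality in Proposition~\ref{prop:simplex}~(ii). Then $C^*\cong S_d$, and every weight of $C$ equals $1/(2t_d)$ or is at least $1/s_{d-1}$. This contradicts~\eqref{eq:beta}. Hence $\Delta=Q^*\cong S_d$.
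\end{proof}

\end{document}
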